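\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{stmaryrd}
\usepackage{graphicx}

\title{Predicate Transformers Model Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{a Short Proof by Neighbourhoods}
\institute{}

\newcommand\sitem[1]{\item[\small{\textit{(#1)}}]}
\newcommand\sit[1]{{\small\textit{(#1)}}}
\newcommand\step[2]{\hskip.25cm$#1$\hskip.25cm$\{$ {\small #2} $\}$}

\newcommand\Rel{\mathbf{Rel}}
\newcommand\Int{\mathbf{Int}}
\newcommand\Id{\mathbf{Id}}
\newcommand\Pow{\mathcal{P}}
\newcommand\Mulf{\mathcal{M}_{\!f}}
\newcommand\Sd{\mathcal{S}}
\newcommand\compl[1]{\overline{#1}}
\newcommand\with{\mathbin{\&}}
\newcommand\Par{\mathbin{\rotatebox[origin=c]{180}{$\&$}}}
\newcommand\oc{\mathord{!}}
\newcommand\wn{\mathord{?}}
\newcommand\bone{\mathbf{1}}
\newcommand\bzero{\mathbf{0}}
\newcommand\ba{\mathbf{a}}

\begin{document}

\maketitle

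\begin{abstract}
  Hyvernat proved that monotonic predicate transformers form a denotational
  model of full linear logic, in which every proof denotes a safety property.

  We give a simpler proof. Read one state at a time, all the positive
  connectives obey the same law. Two short consequences of this law, together
  with cut and union, account for every rule, including promotion in an
  arbitrary context. The categorical structure follows as a corollary.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

An \emph{interface} is a set of states with a monotonic predicate
transformer~$P$, and a \emph{seed} is a set of states $x$ such that
$x\subseteq P(x)$. Hyvernat (\cite{PT}) defined the connectives of linear
logic (\cite{LL}) on interfaces and proved that the relational interpretation
of a proof is always a seed, whatever interfaces are chosen for the atoms. He
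also showed that interfaces form a $*$-autonomous category with finite
products, and that $\oc(X\with Y)=\oc X\otimes\oc Y$. We reprove these results
in the same generality.

The original proof has one calculation for each of tensor, cut, contraction
and promotion. Three of them go by contradiction, through nested complements.
Promotion is treated for a context of one formula, and a fifth calculation, for
$\oc(X\with Y)$, extends it to other contexts. A second route
(\cite{ISLL,Sync}, see also \cite{PhD}) presents transformers as games and
builds the category piece by piece: closure by the axiom of choice, duality by
its contrapositive, and the comonad by translating moves between multisets.

Here, cut is the only rule with an argument of its own. Call $x$ a
\emph{neighbourhood} of $a$ when $a\in P(x)$. The states of $\bone$, $\otimes$,
$\oplus$ and $\oc$ are built by functions $f$, and in every case the
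neighbourhoods of $f(a_1,\dots,a_n)$ are generated by the images of products of
neighbourhoods of the $a_i$. The sum of multisets has this property too. We
call such functions \emph{constructors}, prove two facts about them
(Lemma~\ref{lem:main}), and read off the rules.

Several ingredients are borrowed. Neighbourhoods come from monotone modal
logic, where unary constructors are known as bounded morphisms
(\cite{Hansen}). The neighbourhoods of a fixed state form a non-uniform
totality space in the sense of Ehrhard and Jafarrahmani (\cite{NUTS}), and
Lemma~\ref{lem:meet} is their duality by non-empty intersection, an
orthogonality in the style of~\cite{HS}. Sorting rules by polarity and by
constructors is familiar from focusing (\cite{Andreoli,Zeilberger}), and the
view of $\oc X$ as a sum of tensor powers is offered as an intuition
in~\cite{PT}. Our contribution is the reduction of the whole soundness proof to
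one law. That proof uses no result from any of these papers.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Interfaces and Neighbourhoods}

Interfaces, their connectives and the interpretation of proofs are those
of~\cite{PT}; we recall each definition when it is needed. We write $\compl{x}$
for the complement of $x$, and say that two sets \emph{meet} if their
intersection is not empty.

\begin{definition}
  An \emph{interface} $X$ consists of a set $|X|$ of \emph{states} and a
  monotonic map $P_X:\Pow(|X|)\to\Pow(|X|)$. Its set of \emph{seeds} is
  $\Sd(X)=\{x\mid x\subseteq P_X(x)\}$. Its \emph{dual} $X^\bot$ has the same
  states, with $P_{X^\bot}(x)=\compl{P_X(\compl{x})}$.
\end{definition}
Clearly $X^{\bot\bot}=X$. By monotonicity, any union of seeds is a seed; this
includes the empty union.

\begin{definition}
  Let $a$ be a state of $X$.
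  \begin{itemize}
  \item A \emph{neighbourhood} of $a$ in $X$ is a set $x$ such that $a\in
    P_X(x)$.\footnote{Despite the name, a neighbourhood of $a$ need not contain
    $a$. It may be empty, and a state may have no neighbourhood at all.}
  \item A \emph{test} of $a$ in $X$ is a neighbourhood of $a$ in $X^\bot$.
  \item A \emph{base} at $a$ is a family of neighbourhoods of $a$ such that
    every neighbourhood of $a$ includes a member of the family.
  \end{itemize}
\end{definition}
Neighbourhoods are closed under supersets, so a base at each state determines
the interface. Passing to the dual exchanges neighbourhoods and tests.

\begin{lemma}\label{lem:meet}
  A set is a neighbourhood of $a$ iff it meets every test of $a$.
\end{lemma}

\begin{proof}\parindent=0pt
$x$ is a neighbourhood of $a$

\step{\Leftrightarrow}{definition of the dual}

$\compl{x}$ is not a test of $a$

\step{\Leftrightarrow}{tests are closed under supersets}

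no test of $a$ is included in $\compl{x}$.
\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Connectives and Constructors}

\begin{definition}
  Put $\bone=(\{*\},\Id)$ and $\bzero=(\emptyset,\Id)$. The interfaces
  $X\otimes Y$ and $X\with Y$ have as states the product $|X|\times|Y|$ and the
  disjoint union $|X|+|Y|$ respectively, with
  \[
    P_{X\otimes Y}(r)=\bigcup_{x\times y\subseteq r}P_X(x)\times P_Y(y)\ ,
    \qquad
    P_{X\with Y}(x+y)=P_X(x)+P_Y(y)\ .
  \]
  Duality gives $\bot=\bone^\bot$, $\top=\bzero^\bot$, $X\Par
  Y=(X^\bot\otimes Y^\bot)^\bot$ and $X\oplus Y=(X^\bot\with Y^\bot)^\bot$.
  Finally, $X\multimap Y=X^\bot\Par Y$.
\end{definition}
Complements in a disjoint union are taken summand by summand, so $X\oplus
Y=X\with Y$. The next definition isolates what $\bone$, $\otimes$ and $\oplus$
have in common.

\begin{definition}
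  Let $n\geq0$. A function $f:|X_1|\times\dots\times|X_n|\to|Y|$ is a
  \emph{constructor} from $X_1,\dots,X_n$ to $Y$ if, for every
  $\ba=(a_1,\dots,a_n)$, the images
  \[
    f(x_1\times\dots\times x_n)\ ,\qquad
    \hbox{with $x_i$ a neighbourhood of $a_i$ in $X_i$,}
  \]
  form a base at $f(\ba)$ in $Y$.
\end{definition}
These images grow with the $x_i$, so it makes no difference if each $x_i$
ranges only over a base at $a_i$. For $n=0$, a constructor is a state $b$ at
which the single set $\{b\}$ forms a base.

\begin{lemma}\label{lem:constructors}
  The following are constructors: the identity of $X$; the state $*$ of
  $\bone$; the pairing from $X,Y$ to $X\otimes Y$; and the injections from $X$
  and from $Y$ to $X\oplus Y$.
\end{lemma}

\begin{proof}
The first three claims restate the definitions. The neighbourhoods of $(1,a)$
in $X\oplus Y$ are the sets $x+y$ with $x$ a neighbourhood of $a$, so those of
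the form $x+\emptyset$ are a base. The other injection is symmetric.
\qed
\end{proof}

A sequent $\Gamma=A_1,\dots,A_k$ stands for the interface
$A_1\Par\dots\Par A_k$, or for $\bot$ if $k=0$. A \emph{box} at its state
$\gamma=(a_1,\dots,a_k)$ is a product $t_1\times\dots\times t_k$ in which each
$t_i$ is a test of $a_i$ in $A_i$.

\begin{lemma}\label{lem:box}
  A set $r$ is a seed of $\Gamma$ iff it meets every box at every $\gamma\in
  r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:meet}, $r$ is a seed iff it meets every neighbourhood, in
$\Gamma^\bot=A_1^\bot\otimes\dots\otimes A_k^\bot$, of every $\gamma\in r$.
Since pairing and $*$ are constructors, the boxes at $\gamma$ form a base of
those neighbourhoods.
\qed
\end{proof}
In particular the order and the bracketing of a sequent do not matter. This
takes care of the exchange rule, which we leave implicit from now on.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
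\section{Linear Rules and Seeds}

Once an interface is chosen for each atom, every formula denotes an interface,
and linear negation denotes the dual. A proof $\pi$ of $\vdash\Gamma$ denotes a
set $\pi^*$ of states of $\Gamma$, computed rule by rule. In the table, $r$ and
$s$ are the sets attached to the first and second premises.
\[
\renewcommand\arraystretch{2.3}
\begin{array}{r@{\quad}c@{\qquad}l}
\sit1 & \dfrac{}{\vdash A^\bot,A}
      & \{(a,a)\mid a\in|A|\}\\
\sit2 & \dfrac{\vdash\Gamma,A\quad\vdash\Delta,A^\bot}{\vdash\Gamma,\Delta}
      & \{(\gamma,\delta)\mid(\exists a)\ (\gamma,a)\in r\land(\delta,a)\in s\}\\
\sit3 & \dfrac{}{\vdash\bone}
      & \{*\}\\
\sit4 & \dfrac{\vdash\Gamma,A\quad\vdash\Delta,B}{\vdash\Gamma,\Delta,A\otimes B}
      & \{(\gamma,\delta,(a,b))\mid(\gamma,a)\in r\land(\delta,b)\in s\}\\
\sit5 & \dfrac{\vdash\Gamma,A_i}{\vdash\Gamma,A_1\oplus A_2}
      & \{(\gamma,(i,a))\mid(\gamma,a)\in r\}\qquad(i=1,2)\\
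\sit6 & \dfrac{\vdash\Gamma}{\vdash\Gamma,\bot}
      & \{(\gamma,*)\mid\gamma\in r\}\\
\sit7 & \dfrac{\vdash\Gamma,A,B}{\vdash\Gamma,A\Par B}
      & \{(\gamma,(a,b))\mid(\gamma,a,b)\in r\}\\
\sit8 & \dfrac{\vdash\Gamma,A\quad\vdash\Gamma,B}{\vdash\Gamma,A\with B}
      & \{(\gamma,(1,a))\mid(\gamma,a)\in r\}\cup
        \{(\gamma,(2,b))\mid(\gamma,b)\in s\}\\
\sit9 & \dfrac{}{\vdash\Gamma,\top}
      & \emptyset
\end{array}
\]
These operations make sense for arbitrary interfaces and sets $r$, $s$. All of
them, and the exponential ones to come, are handled by the following
lemma.\footnote{Point \sit{i} is the usual argument for composing simulations,
as in~\cite{PT}.}

\begin{lemma}\label{lem:main}
  Let $f$ be a constructor from $X_1,\dots,X_n$ to $Y$.
  \begin{itemize}
  \sitem{i} \emph{Cut:} rule~\sit2 sends seeds to seeds.
  \sitem{ii} \emph{Graph:} the graph of $f$ is a seed of
    $X_1^\bot,\dots,X_n^\bot,Y$.
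  \sitem{iii} \emph{Merge:} if $r$ is a seed of
    $\Gamma,X_1^\bot,\dots,X_n^\bot$, then
    $\{(\gamma,f(\ba))\mid(\gamma,\ba)\in r\}$ is a seed of $\Gamma,Y^\bot$.
  \end{itemize}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:box} throughout.

\smallbreak\noindent
\sit{i}: let $(\gamma,a)\in r$ and $(\delta,a)\in s$, and let $u$, $v$ be boxes
at $\gamma$, $\delta$. Put $x=\{a'\mid(\exists\gamma'\in u)\ (\gamma',a')\in
r\}$. For each test $t$ of $a$ in $A$, the seed $r$ meets $u\times t$, so $x$
meets $t$. By Lemma~\ref{lem:meet}, $x$ is a neighbourhood of $a$ in $A$, that
is, a test of $a$ in~$A^\bot$. Hence $s$ meets $v\times x$, which says that the
result of the cut meets $u\times v$.

\smallbreak\noindent
\sit{ii}: a box at $(\ba,f(\ba))$ is $x_1\times\dots\times x_n\times t$, with
$x_i$ a neighbourhood of $a_i$ in $X_i$ and $t$ a test of $f(\ba)$ in $Y$. The
neighbourhood $f(x_1\times\dots\times x_n)$ meets $t$ by Lemma~\ref{lem:meet},
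so the graph meets the box.

\smallbreak\noindent
\sit{iii}: let $(\gamma,\ba)\in r$. A box at $(\gamma,f(\ba))$ is $u\times y$,
with $u$ a box at $\gamma$ and $y$ a neighbourhood of $f(\ba)$ in $Y$. Take
neighbourhoods $x_i$ of $a_i$ in $X_i$ with $f(x_1\times\dots\times
x_n)\subseteq y$. The seed $r$ meets the box $u\times x_1\times\dots\times x_n$
in some $(\gamma',\ba')$, and then $(\gamma',f(\ba'))\in u\times y$.
\qed
\end{proof}

Given seeds $r_i$ of $\Gamma_i,X_i$ for $i=1,\dots,n$, we can cut each of them
against the graph of $f$. By \sit{i} and \sit{ii}, the result
\[
  \big\{(\gamma_1,\dots,\gamma_n,f(a_1,\dots,a_n))\ \big|\
        (\gamma_i,a_i)\in r_i\hbox{ for all $i$}\big\}
\]
is a seed of $\Gamma_1,\dots,\Gamma_n,Y$. We call this \emph{applying} $f$ to
$r_1,\dots,r_n$, and we call the operation in \sit{iii} \emph{merging along}
$f$.

\begin{proposition}\label{prop:MALL}
  Rules \sit1--\sit9 send seeds to seeds, for arbitrary interfaces.
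\end{proposition}

\begin{proof}
Rule~\sit1 is the graph of the identity, and \sit2 is the cut. Rules \sit3,
\sit4 and \sit5 apply $*$, the pairing and an injection. Rules \sit6 and \sit7
merge along $*$ and along the pairing into $A^\bot\otimes B^\bot$. Rule~\sit8
is the union of two merges, along the injections into $A^\bot\oplus B^\bot$.
Rule~\sit9 is the empty union.
\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Category of Interfaces}

\begin{definition}
  The objects of $\Int$ are the interfaces. Its arrows from $X$ to $Y$ are the
  seeds of $X\multimap Y$, composed as relations.
\end{definition}
These arrows are the simulations of~\cite{PT}. Indeed, write $\langle r\rangle
x$ for the image of $x$ under $r$. By Lemma~\ref{lem:box}, $r$ is an arrow iff
$\langle r\rangle x$ meets every test of $b$ whenever $(a,b)\in r$ and $a\in
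P_X(x)$. By Lemma~\ref{lem:meet}, this says that $\langle r\rangle
P_X(x)\subseteq P_Y(\langle r\rangle x)$ for all $x$.

For commutation of diagrams we rely, like~\cite{PT,NUTS}, on a standard fact
about the category $\Rel$ of sets and relations (see \cite{NUTS}, and
\cite{Mellies} for the terminology). It is $*$-autonomous, with the cartesian
product of sets as tensor and a singleton as dualizing object. Its finite
products are the disjoint unions. With the finite multiset comonad, recalled in
Section~\ref{sec:exp}, it is a Seely category. Since equality of arrows in
$\Int$ is equality of relations, we need only check that the structure of
$\Rel$ consists of arrows of $\Int$.

\begin{proposition}\label{prop:category}
  $\Int$ is a $*$-autonomous category, with finite products given by $\top$ and
  $\with$, and finite coproducts given by $\bzero$ and $\oplus$.
\end{proposition}

\begin{proof}
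Identities and composition are rules \sit1 and \sit2. The tensor of two arrows
is \sit4 followed by \sit7. The bijections for associativity, symmetry and
units identify the interfaces they relate, because products of neighbourhoods
form bases on both sides. They are therefore isomorphisms.

By Lemma~\ref{lem:box}, the arrows $X\otimes Y\to Z$ and the arrows $X\to
Y\multimap Z$ are both the seeds of $X^\bot,Y^\bot,Z$, so $\Int$ is closed. The
unit bijection identifies $X\multimap\bot$ with $X^\bot$. The canonical arrow
$X\to(X\multimap\bot)\multimap\bot$ then becomes the identity of
$X=X^{\bot\bot}$, so $\bot$ is dualizing.

The projections of $X\with Y$ come from \sit1 and \sit5, tupling of arrows is
\sit8, and the arrow into $\top$ is \sit9. Coproducts follow by duality.
\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exponentials}\label{sec:exp}

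Write $\Mulf(S)$ for the set of finite multisets $[a_1,\dots,a_n]$ over $S$,
and $+$ for their sum. For subsets $x_1,\dots,x_n$ of $S$, let $\bigsqcap_i
x_i$ be the set of all $[b_1,\dots,b_n]$ with $b_i\in x_i$ for each $i$.

\begin{definition}
  The interface $\oc X$ has states $\Mulf(|X|)$, and $[a_1,\dots,a_n]\in
  P_{\oc X}(U)$ iff there are sets $x_i$ with $a_i\in P_X(x_i)$ for each $i$
  and $\bigsqcap_i x_i\subseteq U$. Its dual connective is $\wn
  X=(\oc(X^\bot))^\bot$.
\end{definition}

\begin{lemma}\label{lem:exp}
  For every $n\geq0$, the following are constructors:
  \begin{itemize}
  \sitem{i} $\mu_n:(a_1,\dots,a_n)\mapsto[a_1,\dots,a_n]$, from $X,\dots,X$ to
    $\oc X$;
  \sitem{ii} $\sigma_n:(l_1,\dots,l_n)\mapsto l_1+\dots+l_n$, from $\oc
    X,\dots,\oc X$ to $\oc X$.
  \end{itemize}
\end{lemma}

\begin{proof}
Point \sit{i} is the definition of $\oc X$. For \sit{ii}, write
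$l_i=[a_{i1},\dots,a_{ik_i}]$ and let $x_{ij}$ range over the neighbourhoods of
$a_{ij}$. By \sit{i}, the sets $U_i=\bigsqcap_j x_{ij}$ form a base at $l_i$,
and the sets $\bigsqcap_{i,j}x_{ij}=\sigma_n(U_1\times\dots\times U_n)$ form a
base at $l_1+\dots+l_n$.
\qed
\end{proof}

\noindent
Here are the last four rules; tuples of multisets are added componentwise.
\[
\renewcommand\arraystretch{2.3}
\begin{array}{r@{\quad}c@{\qquad}l}
\sit{10} & \dfrac{\vdash\Gamma,A}{\vdash\Gamma,\wn A}
         & \{(\gamma,[a])\mid(\gamma,a)\in r\}\\
\sit{11} & \dfrac{\vdash\Gamma}{\vdash\Gamma,\wn A}
         & \{(\gamma,[\,])\mid\gamma\in r\}\\
\sit{12} & \dfrac{\vdash\Gamma,\wn A,\wn A}{\vdash\Gamma,\wn A}
         & \{(\gamma,l+l')\mid(\gamma,l,l')\in r\}\\
\sit{13} & \dfrac{\vdash\wn\Gamma,A}{\vdash\wn\Gamma,\oc A}
         & \{(\gamma_1+\dots+\gamma_n,[a_1,\dots,a_n])\mid
             n\geq0,\ (\forall i)\ (\gamma_i,a_i)\in r\}
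\end{array}
\]

\begin{theorem}\label{thm:sound}
  Rules \sit1--\sit{13} send seeds to seeds, for arbitrary interfaces. Hence,
  for every interpretation of the atoms and every proof $\pi$ of $\vdash\Gamma$
  in full linear logic, $\pi^*$ is a seed of $\Gamma$.
\end{theorem}

\begin{proof}
Rules \sit1--\sit9 are Proposition~\ref{prop:MALL}. Rules \sit{10}, \sit{11}
and \sit{12} merge along the constructors $\mu_1$, $\sigma_0$ and $\sigma_2$
into $\oc(A^\bot)$.

For \sit{13}, fix $n\geq0$ and apply $\mu_n$ to $n$ copies of $r$. This gives a
seed of $\wn\Gamma,\dots,\wn\Gamma,\oc A$. For each formula of $\wn\Gamma$,
merge its $n$ copies along $\sigma_n$. We get a seed of $\wn\Gamma,\oc A$, and
the set in \sit{13} is the union of these seeds over all $n$.

The second statement follows by induction on $\pi$.
\qed
\end{proof}
The set $\pi^*$ depends only on the states of the atoms: it is the
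interpretation of $\pi$ in $\Rel$, and so is invariant under cut elimination.
The comonad of $\Rel$ now lifts as well.

\begin{proposition}\label{prop:Seely}
  We have $\oc(X\with Y)=\oc X\otimes\oc Y$ and $\oc\top=\bone$, up to the
  canonical bijections between states. With these isomorphisms, $\oc$ makes
  $\Int$ a Seely category.
\end{proposition}

\begin{proof}
Identify $\Mulf(|X|+|Y|)$ with $\Mulf(|X|)\times\Mulf(|Y|)$. At the state
$([a_i]_i,[b_j]_j)$, Lemmas \ref{lem:constructors} and~\ref{lem:exp} give
$\oc(X\with Y)$ and $\oc X\otimes\oc Y$ the same base: the sets $\bigsqcap_i
x_i\times\bigsqcap_j y_j$, with $x_i$ and $y_j$ neighbourhoods of $a_i$
and~$b_j$. The only state of $\oc\top$ is $[\,]$, and its only neighbourhood is
$\{[\,]\}$.

The comonad of $\Rel$ is given by three relations, which are arrows of $\Int$
by Theorem~\ref{thm:sound}:
\begin{itemize}
\item the action $\{([a_i]_i,[b_i]_i)\mid(\forall i)\ (a_i,b_i)\in r\}$ on an
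  arrow $r:X\to Y$ comes from $r$ by \sit{10} on $X^\bot$ and then \sit{13};
\item the counit $\{([a],a)\}$ comes from the identity of $X$ by \sit{10};
\item the comultiplication $\{(l_1+\dots+l_n,[l_1,\dots,l_n])\}$ comes from the
  identity of $\oc X$ by \sit{13}.
\end{itemize}
The required diagrams commute because they do in $\Rel$.
\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Conclusion}

Each constructor gives two sound rules: one applies it and the other merges
along it. For $*$, pairing and the injections, linear logic uses both. For
$\mu_1$, $\sigma_0$ and $\sigma_2$, it has rules for the merges only. Applying
these three constructors gives the codereliction, coweakening and cocontraction
of differential linear logic (\cite{diffnet}), which therefore preserve seeds
too. This accounts for the codereliction noticed in~\cite{PT}; the differential
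structure is studied through games in~\cite{ISLL,Sync}.

\medbreak
Our argument is classical, through Lemma~\ref{lem:meet}. It does not replace
the constructive treatment of the intuitionistic fragment in~\cite{Sync}, which
also extracts algorithms from simulations.

\end{document}
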